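\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fo}{{\mathfrak o}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Brauer--Manin obstructions via finite groups]
{Effectivity of Brauer--Manin obstructions via finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
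We give a short proof of the theorem of Kresch and Tschinkel on the
effectivity of Brauer--Manin obstructions on surfaces. It works in any
dimension and does not require generators of the Picard group.
\end{abstract}
\maketitle

\section{Introduction}

Fix a number field $k$ and a smooth projective $k$-variety $X$.
In looking for rational points on $X$, one first tests whether the adelic
space $X(\A_k)=\prod_v X(k_v)$ is nonempty.
A finer test, due to Manin \cite{manin}, comes from the exact sequence
\begin{equation}
\label{eqn.cft}
0\to \Br(k)\to \bigoplus_v \Br(k_v)\xrightarrow{\sum\inv_v}\Q/\Z\to 0.
\end{equation}
It shows that, for every $B\subseteq\Br(X)$, the rational points lie in
$$X(\A_k)^B:=\Bigl\{(x_v)\in X(\A_k)\Bigm|
\sum_v\inv_v(\alpha(x_v))=0\text{ for all }\alpha\in B\Bigr\}.$$
This space does not change when elements of $B$ are modified by constants,
that is, by classes coming from $\Br(k)$.

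We ask for an effective description of such spaces.
As in \cite{KT}, \emph{effective} refers to an algorithm whose running time
is bounded \emph{a priori} in terms of its input.
A \emph{description} will consist of:
\begin{itemize}
\item a finite set $S$ of places;
\item for $v\in S$, a finite partition of $X(k_v)$ into nonempty open sets,
defined by congruences for finite $v$ and by polynomial inequalities for
real $v$;
\item a list of tuples $(W_v)_{v\in S}$ of parts, such that the space is the
union of the corresponding products
$\prod_{v\in S}W_v\times\prod_{v\notin S}X(k_v)$.
\end{itemize}

Kresch and Tschinkel treated the algebraic part of the Brauer group in
\cite{KTeff}. In \cite[Thm.\ 1]{KT} they consider a surface $X$ with
$\Pic(X_{\bar k})$ torsion free and generated by explicitly given divisors.
For each $n$ they describe effectively a space $X_n$ lying between
$X(\A_k)^{\Br(X)}$ and $X(\A_k)^{\Br(X)[n]}$.
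We prove their theorem in the following stronger form.

\begin{theo}
\label{thm.main}
Let $k$ be a number field and $X$ a smooth projective geometrically
irreducible $k$-variety, given by homogeneous equations, with
$\Pic(X_{\bar k})$ torsion free. For every positive integer $n$, the space
$$X_n:=X(\A_k)^{\Br(X)[n]}$$
can be described effectively. Given a bound on $|\Br(X)/\Br(k)|$, the same
holds for $X(\A_k)^{\Br(X)}$.
\end{theo}

Such a bound is known, for example, for $K3$ surfaces of degree two
\cite{HKT}.

The proof in \cite{KT}, the only earlier one that we know, constructs
\v{C}ech cocycles over $\bar k$ and decides which of them are trivial.
It then glues them, descends them to $k$ past two cohomological
obstructions, and converts them to Azumaya algebras on all of $X$.
The algebraic classes are supplied separately by \cite{KTeff}.
We need none of these steps, because we work from the start with a model of
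$X$ over a ring of $S$-integers. One induction yields a Galois covering of
an open subset of $X$, with finite group $G$, such that all of $\Br(X)[n]$
comes, up to constants, from the finite group $H^2(G,\mu_n)$.
We list the elements of this group and discard the ramified ones.
Repetitions in the list are harmless, so we never test whether a class in
$\Br(X)$ is zero. The local invariants are obtained by real and $p$-adic
quantifier elimination. The algorithm is not meant to be practical.

The ingredients have well-known sources.
Killing cohomology by coverings of families of curves is Artin's method
\cite[Exp.\ XI]{sga4}, and fibrations in curves are also used in \cite{KT}.
Madore and Orgogozo \cite{MO} used Artin's method to compute \'etale
cohomology over algebraically closed fields from the cohomology of finite
groups; see also \cite{levrat} for curves, and \cite{PTvL} for another
approach. Section \ref{sec.generators} is an arithmetic, low-degree version
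of their idea.
The residue argument in Lemma \ref{lem.model} is that of
Colliot-Th\'el\`ene and Skorobogatov \cite{CTSgood}.
Detecting ramification inside a finite group goes back to Bogomolov
\cite{bogomolov}; for versions over nonclosed fields see \cite{LA},
\cite{LS}. Unramified classes coming from a covering of an open subset also
appear in \cite{demeio}.

\section{Curves}
\label{sec.curves}

Throughout, $n$ is fixed and cohomology of rings and schemes is \'etale.
We use the following classical effective procedures.
Over finitely generated fields of characteristic zero and their algebraic
closures, we use factorization, Galois groups and elimination theory
\cite[Ch.\ 9, 19]{FJ}, operations with ideals and normalization
\cite{seidenberg}, \cite{stolzenberg}, and Riemann--Roch spaces
\cite{hess}. In number fields, we use rings of integers and $S$-units
\cite{lenstra}. The number of calls to these procedures will always be
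bounded in terms of data already computed; there are no unbounded searches.

Spreading out from such a field to a finitely generated subring is also
effective. Adjoining the coefficients of a monic Gr\"obner basis gives a
flat model of a projective variety. Smoothness, disjointness of closed
subsets, and regularity of a map on a given open subset are certified by
identities from the Nullstellensatz, whose coefficients we adjoin as well.

Let $A$ be a finitely generated $\Z[1/n]$-algebra. A morphism
$f\colon\cC\to\Spec A$ is an \emph{elementary curve} if $\cC$ is obtained
from a smooth projective relative curve with geometrically connected fibers
by removing a nonempty finite set of disjoint sections.
The sheaves $R^qf_*\mu_n$ are then locally constant and commute with base
change (\cite[Th.\ finitude, App.\ 1.3.3]{sga45}; see also
\cite[1.3.4]{MO}). The fibers being connected affine curves, we have
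$f_*\mu_n=\mu_n$ and $R^qf_*\mu_n=0$ for $q\ge2$.
The Leray spectral sequence therefore gives exact sequences,
functorial in $\cC$,
\begin{equation}
\label{eqn.leray}
H^i(A,\mu_n)\to H^i(\cC,\mu_n)\to H^{i-1}(A,R^1f_*\mu_n).
\end{equation}

The next statement is standard (cf.\ \cite[\S2]{levrat}); we prove it in
order to exhibit the bounds.

\begin{lemm}
\label{lem.curve}
Let $\Omega$ be the algebraic closure of a finitely generated field of
characteristic zero, and $C$ a smooth connected affine curve over $\Omega$.
There is, effectively, a connected finite \'etale covering $D\to C$ such
that the map $H^1(C,\mu_n)\to H^1(D,\mu_n)$ is zero.
\end{lemm}

\begin{proof}
Write $C=\overline C\smallsetminus\{P_0,\dots,P_r\}$, with $\overline C$
smooth projective of genus $g$. The group $H^1(C,\mu_n)$ has order
$n^{2g+r}$. By Kummer theory it consists of the classes, modulo $n$th
powers, of functions $h\in\Omega(C)^*$ whose order at each point of $C$ is
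divisible by $n$. The divisor of such an $h$ is $n\delta+\sum a_iP_i$, with
$0\le a_i<n$ and hence $\deg\delta\ge-r$. By Riemann--Roch,
$\delta+(g+r)P_0$ is equivalent to an effective divisor. So every class has
a representative in the finite-dimensional space
$$V=H^0(\overline C,\mathcal O(n(g+r)P_0)).$$

The order of a nonzero $h\in V$ at a point of $C$ is at most $n(g+r)$, so it
is determined by the vanishing of boundedly many derivatives.
Two nonzero elements $h$, $h'$ of $V$ have the same class if and only if
$h^{n-1}h'=u^n$ for some $u\in V$. The complete systems of representatives
thus form a nonempty constructible subset of $V^{n^{2g+r}}$, given by an
explicit formula, and elimination theory finds a point of it.
Let $D$ be the normalization of $C$ in the field generated by $n$th roots of
these representatives.
\end{proof}

\section{Brauer groups}

Let $W$ be a regular integral scheme of finite type over $\Z[1/n]$ or $\Q$,
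with function field $F$. The group $\Br(W)=H^2(W,\G_m)$ injects into
$\Br(F)$, and $H^2(W,\mu_n)$ maps onto $\Br(W)[n]$ with kernel
$\Pic(W)/n$. By purity \cite[\S3.7]{CTS}, the residues $\partial_Z$ along
the prime divisors $Z$ of $W$ give an exact sequence
\begin{equation}
\label{eqn.purity}
0\to\Br(W)[n]\to\Br(F)[n]\to\bigoplus_Z H^1(\kappa(Z),\Z/n\Z).
\end{equation}
Moreover, if $Z$ is regular and $\alpha$ is unramified along every other
prime divisor meeting $Z$, then $\partial_Z\alpha$ lies in $H^1(Z,\Z/n\Z)$.

\begin{lemm}
\label{lem.model}
Let $X$ be as in Theorem \ref{thm.main}, and let $\cX$ be a smooth
projective model of $X$ over $\fo_k[1/N]$, where $2n$ divides $N$.
Then every element of $\Br(X)[n]$ is the sum of an element of $\Br(\cX)[n]$
and a constant.
\end{lemm}

\begin{proof}
We have $H^1(X_{\bar k},\mu_n)=\Pic(X_{\bar k})[n]=0$. By smooth and proper
base change, every geometric fiber of $\cX$ is connected and has trivial
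$H^1$ with coefficients in $\Z/n\Z$. So for a finite place $v\nmid N$, with
residue field $\kappa_v$, the closed fiber $\cX_v$ satisfies
$$H^1(\cX_v,\Z/n\Z)=H^1(\kappa_v,\Z/n\Z)\cong\Br(k_v)[n],$$
the last isomorphism being given by the residue.
A class $\alpha\in\Br(X)[n]$ is ramified on $\cX$ only along finitely many
of the $\cX_v$. These are smooth and disjoint, so the residues lie in the
displayed groups. By \eqref{eqn.cft} some $a\in\Br(k)[n]$ has the same
residues as $\alpha$ for all finite $v\nmid N$, since we may correct the sum
of the invariants at a prime dividing $N$.
By \eqref{eqn.purity}, $\alpha-a\in\Br(\cX)[n]$.
\end{proof}

Suppose that $W$ is affine, and let $\Spec R'\to W$ be a connected finite
\'etale Galois covering with group $G$, where $R'$ contains the $n$th roots
of unity. For $c\in H^2(G,\mu_n)$ we denote by $\alpha_c$ its image under
$$H^2(G,\mu_n)\to H^2(W,\mu_n)\to\Br(W)[n].$$
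Up to a sign convention that plays no role here, $\alpha_c$ is the class of
the crossed product algebra of a normalized cocycle representing $c$:
\begin{equation}
\label{eqn.crossed}
\cA_c=\bigoplus_{g\in G}R'e_g,\qquad e_gy=g(y)e_g\quad(y\in R'),\qquad
e_ge_h=c(g,h)e_{gh}.
\end{equation}
This is an Azumaya algebra of degree $|G|$ on $W$.

\section{Proof of Theorem \ref{thm.main}}

We give the algorithm here; the three propositions that it calls are proved
in the remaining sections.

\medskip
\emph{Step 1.}
Spread $X$ out to a model $\cX$ as in Lemma \ref{lem.model}, and choose a
nonempty affine open subscheme $\Spec R\subseteq\cX$.

\medskip
\emph{Step 2.} (Proposition \ref{prop.group})
Construct a nonempty open subscheme $\cU=\Spec R[1/b]$ and a Galois covering
of it, with finite group $G$, such that the restriction to $\cU$ of every
class in $H^2(R,\mu_n)$ comes from $H^2(G,\mu_n)$.
List the elements $c$ of $H^2(G,\mu_n)$.
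The resulting classes $\alpha_c\in\Br(\cU)[n]$ include all of
$\Br(\cX)[n]$.

\medskip
\emph{Step 3.} (Proposition \ref{prop.ram})
Put $U=\cU_k$. Keep those $\alpha_c$ that are unramified along the finitely
many prime divisors in $X\smallsetminus U$. By \eqref{eqn.purity} they form
a finite group $B$ with
$$\Br(\cX)[n]\subseteq B\subseteq\Br(X)[n].$$
Lemma \ref{lem.model} gives $X(\A_k)^B=X_n$.

\medskip
\emph{Step 4.}
Choose a closed point of $U$. Let $S$ consist of the archimedean places, the
places dividing $N$, and the places above which this point fails to be
integral on $\cU$. For $v\notin S$ the irreducible fiber $\cX_v$ meets
$\cU$, so the classes in $B$ are unramified along it.
By \eqref{eqn.purity} they extend to $\cX$ over the ring of $S$-integers.
Since $X(k_v)=\cX(\fo_v)$ and $\Br(\fo_v)=0$, all their local invariants
vanish for $v\notin S$.

\medskip
\emph{Step 5.} (Proposition \ref{prop.local})
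For $v\in S$, use the algebras \eqref{eqn.crossed} to compute the nonempty
fibers of the map
$$X(k_v)\to\operatorname{Hom}(B,\Q/\Z),\qquad
x\mapsto(\alpha\mapsto\inv_v(\alpha(x))).$$
List the tuples of fibers, one for each $v\in S$, whose values add up to
zero. This is a description of $X_n$.

\medskip
For the last assertion, suppose that $|\Br(X)/\Br(k)|\le M$, and take
$n=2\cdot M!$. For $\alpha\in\Br(X)$, the class $M!\,\alpha$ comes from some
$a\in\Br(k)$. The class $2a$ is trivial at the real places, so by
\eqref{eqn.cft} it equals $na'$ for some $a'\in\Br(k)$.
Then $\alpha-a'\in\Br(X)[n]$. Hence $X(\A_k)^{\Br(X)}=X_n$. \qed

\section{Generators of $\Br(X)[n]$ by Galois coverings}
\label{sec.generators}

In this section a \emph{ring} is an explicitly given integral domain of
characteristic zero, finitely generated over $\Z[1/n]$.
An \emph{extension} is an inclusion of rings that induces a finite extension
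of fraction fields.

\begin{prop}
\label{prop.kill}
Every ring $R$ has, effectively, an extension $R'$ such that the map
$H^i(R,\mu_n)\to H^i(R',\mu_n)$ is zero for $i=1$, $2$.
\end{prop}

\begin{proof}
We use induction on the transcendence degree $d$ of the fraction field $F$
of $R$ over $\Q$.

Suppose that $d=0$. We may enlarge $R$ to $\fo_F[1/N]$, where $N$ is
divisible by all primes up to the Minkowski bound, so that $\Pic(R)=0$. Then
$$H^1(R,\mu_n)=R^*/(R^*)^n,\qquad H^2(R,\mu_n)=\Br(R)[n],$$
and classes in $\Br(R)$ are trivial at the finite places not dividing $N$.
Let $F'$ be obtained from $F$ by adjoining $\sqrt{-1}$, $n$th roots of
generators of $R^*$, and an $n$th root of an element that is a uniformizer
at every prime dividing $N$. The local degrees of $F'/F$ at these primes are
divisible by $n$, and $F'$ has no real places. So $F'$ splits $\Br(R)[n]$,
by \eqref{eqn.cft}. Take $R'=\fo_{F'}[1/N']$, with $N\mid N'$ and
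$\Pic(R')=0$. Then the units of $R$ are $n$th powers in $R'$, and
$H^2(R',\mu_n)$ injects into $\Br(F')$, so both maps vanish.

Suppose that $d>0$. Let $\Omega\subset\overline F$ be the algebraic closure
of a subfield of $F$ of transcendence degree $d-1$. The compositum $F\Omega$
is the function field of a smooth connected affine curve $C$ over $\Omega$,
which we shrink until the generators of $R$ are regular on it.
Let $D\to C$ be given by Lemma \ref{lem.curve}.
Spread out the morphisms $D\to C\to\Spec R$ to
$$\cD\to\cC\to\Spec R,$$
where $f\colon\cC\to\Spec A$ and $g\colon\cD\to\Spec A$ are elementary
curves over a ring $A\subset\Omega$, and $\cD\to\cC$ is an $A$-morphism.

The map of locally constant sheaves $R^1f_*\mu_n\to R^1g_*\mu_n$ is zero on
the stalk at $\Spec\Omega$, hence is zero.
By \eqref{eqn.leray} for $\cC$ and $\cD$, the pullback to $\cD$ of any class
in $H^i(R,\mu_n)$ comes from $H^i(A,\mu_n)$.
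By induction, the latter group dies in an effectively given extension $A'$
of $A$. The scheme $\cD\otimes_AA'$ is integral, and its function field is a
finite extension of $F$. We take for $\Spec R'$ any nonempty affine open
subscheme of it.
\end{proof}

Applying this twice, we obtain the finite group needed in Step 2.

\begin{prop}
\label{prop.group}
For every ring $R$ there are, effectively, a nonzero $b\in R$ and a ring
$R_2\supset\mu_n$ that is free, finite \'etale and Galois over $R[1/b]$,
with group $G$, such that the image of $H^2(R,\mu_n)$ in
$H^2(R[1/b],\mu_n)$ is contained in the image of $H^2(G,\mu_n)$.
\end{prop}

\begin{proof}
Any extension $R'$ of $R$ can be enlarged to a Galois covering of a
localization of $R$. Indeed, take a finite Galois extension $F(\theta)$ of
the fraction field $F$ of $R$ that contains $R'$ and $\mu_n$.
Choose $a\ne0$ in $R$ so that the minimal polynomial of $\theta$ has
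coefficients in $R[1/a]$ and invertible discriminant, and so that
$R[1/a][\theta]$ contains $R'$, $\mu_n$, and the conjugates of $\theta$.
Then $R[1/a][\theta]$ is free, finite \'etale and Galois over $R[1/a]$.

Proposition \ref{prop.kill} thus gives $R_1$, Galois over some $R[1/a]$ with
group $G_1$, in which $H^2(R,\mu_n)$ dies. Applied to $R_1$, it gives
$R_2\supseteq R_1$, Galois over some $R[1/b]$ with group $G$, where
$a\mid b$, in which $H^1(R_1,\mu_n)$ dies.
The Hochschild--Serre spectral sequences give a commutative diagram with
exact rows, all cohomology of rings having coefficients in $\mu_n$:
$$
\begin{array}{ccccc}
H^2(G_1,\mu_n)&\to&\ker\bigl(H^2(R[1/a])\to H^2(R_1)\bigr)&\to&
H^1(G_1,H^1(R_1))\\
\downarrow&&\downarrow&&\downarrow\\
H^2(G,\mu_n)&\to&\ker\bigl(H^2(R[1/b])\to H^2(R_2)\bigr)&\to&
H^1(G,H^1(R_2)).
\end{array}
$$
The group $H^2(R,\mu_n)$ maps into the upper kernel, and the right-hand
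vertical map is zero. The assertion follows.
\end{proof}

\section{Ramification of generators}

Let $L$ be a finite Galois extension of $F=k(X)$ containing $\mu_n$, with
group $G$. A class $c\in H^2(G,\mu_n)$ corresponds to an extension of finite
groups
$$1\to\mu_n\to E\to G\to1.$$
Put $m=|E|$. For a prime divisor $Z$ of $X$, let
$I\subseteq\Delta\subseteq\Gal(L(\mu_m)/F)$ be the inertia and decomposition
groups of a prime above $Z$. They are computed by normalizing in $L(\mu_m)$
an affine open subset of $X$ that meets $Z$. Let $\sigma$ be a generator of
the cyclic group $I$, and $\chi\colon\Delta\to(\Z/m\Z)^*$ the cyclotomic
character.

\begin{prop}
\label{prop.ram}
The class $\alpha_c\in\Br(F)$ is unramified along $Z$ if and only if
$\sigma|_L$ has a lift $s\in E$ such that
\begin{equation}
\label{eqn.test}
ese^{-1}=s^{\chi(\gamma)}\qquad\text{for all }(e,\gamma)\in E\times_G\Delta.
\end{equation}
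In particular, this can be tested effectively.
\end{prop}

\begin{proof}
Let $\Gamma$ be the absolute Galois group of the completion of $F$ at $Z$,
and $T$ its inertia subgroup. They map onto $\Delta$ and $I$.
The residue characteristic is zero, so $T\cong\widehat\Z(1)$.
Choose a topological generator $\tau$ of $T$ above $\sigma$. Then
$\gamma\tau\gamma^{-1}=\tau^{\chi(\gamma)}$ for $\gamma\in\Gamma$, where
$\chi$ now denotes the full cyclotomic character.

The kernel of the residue map on $H^2(\Gamma,\mu_n)$ is the image of
$H^2(\Gamma/T,\mu_n)$ \cite[\S1.4]{CTS}. So $\alpha_c$ is unramified exactly
when the extension $E\times_G\Gamma$ of $\Gamma$ is pulled back from
$\Gamma/T$, that is, when $T$ lifts isomorphically to a closed normal
subgroup of $E\times_G\Gamma$. Since $T$ is free procyclic, its lifts are
the closed subgroups generated by the pairs $(s,\tau)$, with $s\in E$ above
$\sigma|_L$. Conjugation by $(e,\gamma)$ sends $(s,\tau)$ to
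$(ese^{-1},\tau^{\chi(\gamma)})$. Hence such a subgroup is normal exactly
when \eqref{eqn.test} holds.
\end{proof}

\section{Local invariants}

We use quantifier elimination in the following form. A first-order formula
in the language of fields is equivalent over $\R$ to a Boolean combination
of conditions $f>0$. Over $\Q_p$ it is equivalent to a Boolean combination
of conditions ``$f$ is an $l$th power''. In both cases the $f$ are
polynomials in the free variables with rational coefficients.
These are theorems of Tarski and of Macintyre \cite{macintyre}.
The equivalent formula can be found by a primitive recursive procedure
\cite{cohen}, \cite{weispfenning}; see \cite{dubhashi} for an account in
Macintyre's language, with complexity estimates.
In particular, sentences can be decided effectively.

This applies to formulas about $k_v$ and $\fo_v$ with coefficients in $k$.
For real $v$ the coefficients are real algebraic numbers, which are
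definable. For $v\mid p$, a basis of $\fo_k$ identifies $k\otimes\Q_p$ with
$\Q_p^{[k:\Q]}$. The subring $\Z_p\subset\Q_p$ is definable, and the factor
$k_v$ is cut out by an idempotent that is determined by its reduction
modulo $p$.

\begin{prop}
\label{prop.local}
Let $\alpha\in\Br(X)$ be represented on a nonempty affine open subset $U$ by
a free Azumaya algebra $\cA$ with given structure constants.
For every place $v$, the fibers of the map $x\mapsto\inv_v(\alpha(x))$ on
$X(k_v)$ can be described effectively, by congruences for finite $v$ and by
polynomial inequalities for real $v$.
\end{prop}

\begin{proof}
The map is zero for complex $v$. In general it is locally constant, and
$U(k_v)$ is dense in $X(k_v)$ \cite[\S10.5]{CTS}. So each fiber is the
closure of its intersection with $U(k_v)$.

We write down a first-order formula for this intersection, and hence for its
closure. Let $d$ be the degree of $\cA$. For real $v$ it suffices to express
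that $\cA(x)$ is, or is not, isomorphic to $M_d(\R)$; quantifier elimination
then finishes this case. For $v\mid p$, let $q=|\kappa_v|$, let $\pi\in k$
be a uniformizer, and let $\Phi$ be the cyclotomic polynomial of order
$q^d-1$. The relations
$$\Phi(z)=0,\qquad uz=z^qu,\qquad u^d=\pi^j$$
define over $k_v$ a product of copies of the cyclic algebra of degree $d$
and invariant $j/d$, one for each irreducible factor of $\Phi$.
Comparing dimensions, we see that $\cA(x)$ has invariant $j/d$ if and only
if it contains elements $z$, $u$ satisfying these relations.

It remains to find a modulus. For $t\in\Q_p$, let $\varphi(t)$ say that any
two points of $X(k_v)$ with primitive homogeneous coordinates congruent
modulo $t\fo_v$ have the same invariant. By the above, this is an explicit
first-order formula. By compactness, $\varphi(p^e)$ holds for all large $e$.
Rewrite $\varphi$ as a Boolean combination of conditions ``$f(t)$ is an
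$l$th power'', and write each nonzero $f$ as
$$f(t)=at^s(1+tf_1(t)),\qquad a\in\Q^*,\quad f_1\in\Q[t].$$
Hensel's lemma gives an explicit $e_0\ge1$ such that, for $t=p^e$ with
$e\ge e_0$, the last factor is an $l$th power in each of the conditions.
The truth value of $\varphi(p^e)$ is therefore periodic in $e$ for
$e\ge e_0$, and so $\varphi(p^{e_0})$ holds.
Finally, for each of the finitely many residue classes modulo $p^{e_0}$ and
each $j$ modulo $d$, we decide whether the class contains a point of
$X(k_v)$ with invariant $j/d$.
\end{proof}

\end{document}
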